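\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}

\newcommand{\dom}[1]{\mathrm{dom}(#1)}
\newcommand{\s}{\mathcal{S}}
\newcommand{\restr}[1]{{\restriction_{#1}}}
\newcommand{\btl}{\blacktriangleleft}
\newcommand{\tl}{\vartriangleleft}

\title{Short Proofs for Semigroups with Demonic Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For binary relations $P,Q$, write $P;Q$ for their composition and
\[ P\sqsubseteq Q\iff \dom Q\subseteq\dom P\ \wedge\ P\restr{\dom Q}\subseteq Q \]
for demonic refinement. Let $R(\sqsubseteq,;)$ be the isomorphism closure of the class of semigroups of relations ordered by $\sqsubseteq$. According to Hirsch and \v Semrl, this class has a recursive axiomatisation but no finite one, and its finite members have representations over finite bases.

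We give short, self-contained proofs of all three statements. The axioms and the finite bases come from a representation defined by a single clause. Non-finite axiomatisability is proved independently, using a non-representable cycle that acquires an explicit representation when one more of its links is reversed. We also lower the bound on the base from quadratic to linear, and explain why the original list of axioms needs amending.
\end{abstract}

\section{Introduction and Motivation}

Zarecki\u\i\ \cite{Zar59} showed that every ordered semigroup is isomorphic to a semigroup of relations ordered by inclusion. In one form of his construction, an identity is adjoined and each element $a$ is sent to
\begin{equation}\label{eq:zar}
\{(x,t):x\leq a\circ t\}.
\end{equation}
Demonic refinement, which arises in reasoning about the total correctness of programs, is harder to handle because composition is not monotone for it. Hirsch and \v Semrl \cite{HS20} obtained two main results about it.\footnote{All references to the contents of \cite{HS20} are to the arXiv text dated September 2020. We have not compared that text with the journal version.} Their Theorem~7 gives a recursive axiomatisation of $R(\sqsubseteq,;)$, together with a base of at most $(1+|S|)^2+2(1+|S|)$ points for each finite member. Their Theorem~10 says that no finite set of first-order axioms defines the class. Later papers treat neighbouring demonic signatures by representation games \cite{HS21,Sem21}, but we know of no different proof for this signature.

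The argument of \cite{HS20} rests on two mutually recursive predicates, one binary and one ternary. Its representation is defined by four conditions on three kinds of point. Non-finite axiomatisability is then deduced from the completeness of the axioms, by listing the derivable instances of the predicates in a family of finite structures, bounding the depths of their derivations, and taking an ultraproduct.

In Section~\ref{sec:ax} we keep the three kinds of point, and the general form of the axioms, from \cite{HS20}. The change is that each point is read as the name of a relation: $a$, or $a;\top$ with $\top$ universal, or $a\restr{\dom b}$. (Coding a domain by $a;\top$ is a standard device of relation algebra, see \cite{SS93}.) Both predicates then become instances of inclusion, and \eqref{eq:zar} serves as the representation, with no cases to distinguish.

Section~\ref{sec:nfa} can be read on its own. Its structures are pared down from those of \cite{HS20}, where the idea of passing domain inclusions round a long cycle in a nilpotent semigroup already occurs. We use the familiar tactic of finding non-representable structures whose small substructures are representable (see \cite{HH02} for background). The new step is that these representations can be written down in one line, so no axioms or derivations are involved.

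Our axioms differ from those of \cite{HS20}, and some difference is necessary: a six-element structure satisfies the axioms printed there and is not representable. This example and the linear bound on the base are in Section~\ref{sec:extra}, on which nothing else depends.

\section{Axiomatising $R(\sqsubseteq,;)$}\label{sec:ax}

For a relation $P$ we put $\dom P=\{x:\exists y\,(x,y)\in P\}$ and $P\restr D=\{(x,y)\in P:x\in D\}$. Composition is read from left to right, so
\[ \dom{P;Q}\subseteq\dom P,\qquad (P;Q)\restr D=(P\restr D);Q. \]
A \emph{representation} of $\s=(S,\leq,\circ)$ over a \emph{base} $Y$ is an injection $\theta:S\to\wp(Y\times Y)$ such that $(a\circ b)^\theta=a^\theta;b^\theta$ and $a\leq b\iff a^\theta\sqsubseteq b^\theta$. Since $;$ is associative and $\sqsubseteq$ is a partial order, we assume in this section that $\circ$ is associative and $\leq$ is a partial order. We often write $ab$ for $a\circ b$.

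Let $S'$ be the semigroup $S$ with a new identity $e$ adjoined. Form two sets of pairwise distinct formal expressions,
\[ T=\{s,\ s\top: s\in S'\},\qquad X=T\cup\{a|b: a,b\in S\}, \]
and abbreviate $e\top$ to $\top$. The semigroup $S$ acts on $T$ by left multiplication, with $a(s\top)=(as)\top$. Thus $a(bt)=(ab)t$ for all $t\in T$.

\begin{definition}
A relation ${\preceq}\subseteq X\times T$ is \emph{closed} if, for all $a,b\in S$, $t,u\in T$ and $x\in X$,
\begin{gather}
t\preceq t,\qquad t\preceq\top,\qquad a|b\preceq a,\qquad a|b\preceq b\top,\tag{C1}\label{c1}\\
x\preceq at\ \wedge\ t\preceq u\ \Rightarrow\ x\preceq au,\tag{C2}\label{c2}\\
a\leq b\ \wedge\ x\preceq b\top\ \Rightarrow\ x\preceq a\top,\tag{C3}\label{c3}\\
a\leq b\ \wedge\ x\preceq b\top\ \wedge\ x\preceq at\ \Rightarrow\ x\preceq bt.\tag{C4}\label{c4}
\end{gather}
It is \emph{faithful} if, for all $a,b\in S$,
\begin{equation}
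b\top\preceq a\top\ \wedge\ a|b\preceq b\ \Rightarrow\ a\leq b.\tag{F}\label{f}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sound}
If $\s$ is representable then it has a closed, faithful relation.
\end{lemma}

\begin{proof}
Identify the elements of $S$ with relations over a base $Y$. Let $[e]$ be the identity on $Y$, and put
\[ [a]=a,\qquad [s\top]=\dom{[s]}\times Y,\qquad [a|b]=a\restr{\dom b}. \]
Then $[at]=a;[t]$ for $t\in T$. Define $x\preceq t$ by $[x]\subseteq[t]$. Condition \eqref{c1} is immediate, \eqref{c2} holds because composition preserves inclusion, and \eqref{c3} and \eqref{f} follow from the definition of $\sqsubseteq$. The premises of \eqref{c4} give
\[ [x]\subseteq(a;[t])\restr{\dom b}=(a\restr{\dom b});[t]\subseteq b;[t].\qedhere \]
\end{proof}

\begin{lemma}\label{lem:rep}
If $\preceq$ is closed and faithful then
\[ a^\theta=\{(x,t)\in X\times T: x\preceq at\} \]
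defines a representation of $\s$ over $X$.
\end{lemma}

\begin{proof}
If $x\preceq at$ and $t\preceq bu$ then $x\preceq abu$, by \eqref{c2}. Conversely, if $x\preceq abu$ then $t=bu$ satisfies $x\preceq at$ and $t\preceq bu$. So $a^\theta;b^\theta=(ab)^\theta$.

Since $t\preceq\top$ for every $t\in T$, \eqref{c2} also gives
\begin{equation}\label{eq:dom}
x\in\dom{a^\theta}\iff x\preceq a\top.
\end{equation}
Hence \eqref{c3} and \eqref{c4} say exactly that $a\leq b$ implies $a^\theta\sqsubseteq b^\theta$.

Now let $a^\theta\sqsubseteq b^\theta$. By \eqref{c1} and \eqref{eq:dom}, both $b\top$ and $a|b$ lie in $\dom{b^\theta}$, and $(a|b,e)\in a^\theta$. Therefore $b\top\in\dom{a^\theta}$ and $(a|b,e)\in b^\theta$. These are the premises of \eqref{f}, so $a\leq b$. Finally, $\theta$ is injective because $\leq$ is antisymmetric.
\end{proof}

To obtain axioms, build the least closed relation in stages. Let $\preceq_0$ consist of the pairs in \eqref{c1}. Let $\preceq_{n+1}$ consist of $\preceq_n$ and the conclusions of all instances of \eqref{c2}--\eqref{c4} whose premises hold for $\preceq_n$. Put
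\[ \tau_n=\forall a,b\ \big((b\top\preceq_n a\top\ \wedge\ a|b\preceq_n b)\rightarrow a\leq b\big). \]

Each $\tau_n$ abbreviates a universal $(\leq,\circ)$-sentence, computable from $n$. Indeed, a point of $X$ has one of the five shapes $e$, $\top$, $a$, $a\top$, $a|b$, with parameters in $S$. Points are equal when their shapes and parameters agree, the action is given on parameters by $\circ$, and $\exists t\in T$ is a quantifier over $S$ followed by a disjunction over four shapes. So, for fixed shapes of $x$ and $t$, the recursion unwinds $x\preceq_n t$ into an existential formula in their parameters.

\begin{theorem}\label{thm:ax}
A $(\leq,\circ)$-structure $\s$ belongs to $R(\sqsubseteq,;)$ if and only if it is associative, is partially ordered and satisfies $\tau_n$ for all $n<\omega$. Every finite member of the class has a representation over $|S|^2+2|S|+2$ points.
\end{theorem}

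\begin{proof}
The increasing union $\bigcup_n{\preceq_n}$ is the least closed relation, and the $\tau_n$ together say that it is faithful. A subset of a faithful relation is faithful, so this happens just when some closed relation is faithful. Apply Lemmas~\ref{lem:sound} and~\ref{lem:rep}, and count the points of $X$.
\end{proof}

\section{$R(\sqsubseteq,;)$ has no Finite Axiomatisation}\label{sec:nfa}

\begin{definition}
Let $n\geq1$ and $F\subseteq\{0,\dots,n\}$, and read subscripts modulo $n+1$. The structure $\s_n^F$ has underlying set
\[ S_n=\{0,c\}\cup\{a_i,b_i:0\leq i\leq n\}, \]
with $a_i\circ c=b_i$ and every other product equal to $0$. Its order consists of $s\leq s$ and $s\leq 0$ for all $s$, together with
\[ b_{i-1}\leq a_i\quad(i\notin F),\qquad\qquad a_i\leq b_{i-1}\quad(i\in F). \]
\end{definition}

Call $\{b_{i-1},a_i\}$ the $i$th \emph{link}, so that $F$ lists the reversed links. The links are disjoint, so $\leq$ is a partial order. Every product of three elements is $0$, so $\circ$ is associative.

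\begin{lemma}\label{lem:one}
$\s_n^{\{0\}}$ is not representable.
\end{lemma}

\begin{proof}
Suppose it is. Identify its elements with relations (we do not assume that $0$ is empty) and let $D=\dom{b_n}$. For $1\leq i\leq n$ we have $b_i=a_i;c$ and $b_{i-1}\sqsubseteq a_i$, so
\[ D\subseteq\dom{a_n}\subseteq\dom{b_{n-1}}\subseteq\dots\subseteq\dom{b_0}. \]
Using first $a_0\sqsubseteq b_n$ and then $b_{n-1}\sqsubseteq a_n$, we get
\[ b_0\restr D=(a_0\restr D);c\subseteq b_n;c=0,\qquad
   0\restr D=(b_{n-1}\restr D);c\subseteq a_n;c=b_n. \]
As $D\subseteq\dom{b_0}$, the first inclusion gives $D\subseteq\dom 0$. With the second, this means $0\sqsubseteq b_n$. But $0\not\leq b_n$.
\end{proof}

\begin{lemma}\label{lem:two}
$\s_n^{\{0,j\}}$ is representable whenever $1\leq j\leq n$.
\end{lemma}

\begin{proof}
Take distinct points $p,q,x_0,\dots,x_n,y_0,\dots,y_n$. Put $r_i=p$ for $0\leq i<j$ and $r_i=q$ for $j\leq i\leq n$, so that $r_{i-1}\neq r_i$ exactly when $i\in\{0,j\}$. Let $0^\theta=\emptyset$ and
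\[ a_i^\theta=\{(r_i,x_i),(r_{i-1},y_{i-1})\},\quad
   b_i^\theta=\{(r_i,y_i)\},\quad
   c^\theta=\{(x_i,y_i):0\leq i\leq n\}, \]
as in Figure~\ref{fig:link}. These relations are distinct. The only paths of length two are $r_i\to x_i\to y_i$, where the first edge belongs only to $a_i^\theta$ and the second only to $c^\theta$. So $a_i^\theta;c^\theta=b_i^\theta$, and all other composites are empty.

The empty relation is the greatest relation under $\sqsubseteq$. If $P\sqsubseteq Q\neq\emptyset$ then $P$ meets $Q$, and the only distinct relations here that meet are $b_{i-1}^\theta\subset a_i^\theta$. If $r_{i-1}=r_i$, these two have the same domain, so $b_{i-1}^\theta\sqsubseteq a_i^\theta$. Otherwise $b_{i-1}^\theta$ is the restriction of $a_i^\theta$ to $\{r_{i-1}\}$, so $a_i^\theta\sqsubseteq b_{i-1}^\theta$. Since $\sqsubseteq$ is antisymmetric, we have exactly the order of $\s_n^{\{0,j\}}$.
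\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (r) at (0,0) {$r_{i-1}=r_i$};
\node (u) at (-1.8,1.8) {$y_{i-1}$};
\node (x) at (0,1.8) {$x_i$};
\node (y) at (1.8,1.8) {$y_i$};
\draw[->] (r) -- node[below left] {$a_i,b_{i-1}$} (u);
\draw[->] (r) -- node[right] {$a_i$} (x);
\draw[->] (r) -- node[below right] {$b_i$} (y);
\draw[->] (x) -- node[above] {$c$} (y);
\node (r1) at (4.6,0) {$r_{i-1}$};
\node (r2) at (6,0) {$r_i$};
\node (u2) at (4.6,1.8) {$y_{i-1}$};
\node (x2) at (6,1.8) {$x_i$};
\node (y2) at (7.8,1.8) {$y_i$};
\draw[->] (r1) -- node[left] {$a_i,b_{i-1}$} (u2);
\draw[->] (r2) -- node[right] {$a_i$} (x2);
\draw[->] (r2) -- node[below right] {$b_i$} (y2);
\draw[->] (x2) -- node[above] {$c$} (y2);
\end{tikzpicture}
\caption{An ordinary link (left) and a reversed link (right).}\label{fig:link}
\end{figure}

We use the \L o\'s--Tarski theorem: a first-order sentence whose models are closed under substructures is equivalent to a universal sentence \cite[Section~6.5]{Hod93}.

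\begin{theorem}\label{thm:nfa}
No finite set of first-order sentences defines $R(\sqsubseteq,;)$.
\end{theorem}

\begin{proof}
Suppose otherwise. The class is closed under substructures, so it is defined by a sentence $\forall v_1\dots v_k\,\psi$ with $\psi$ quantifier-free. Let $n=k+1$. By Lemma~\ref{lem:one}, some $k$-tuple falsifies $\psi$ in $\s_n^{\{0\}}$. This tuple omits some $a_j$ with $1\leq j\leq n$. Since $a_j$ is not a product, $S_n\setminus\{a_j\}$ is a common substructure of $\s_n^{\{0\}}$ and $\s_n^{\{0,j\}}$. So the same tuple falsifies $\psi$ in $\s_n^{\{0,j\}}$, contrary to Lemma~\ref{lem:two}.
\end{proof}

The universal sentence could also be obtained from Theorem~\ref{thm:ax} by compactness.

\section{Smaller Bases and the Earlier Axioms}\label{sec:extra}

The main proofs are complete. We add two observations, the first of which is that most of the points $a|b$ can be merged.

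\begin{proposition}\label{prop:linear}
Every finite $\s\in R(\sqsubseteq,;)$ has a representation over $3|S|+2$ points.
\end{proposition}

\begin{proof}
Take $\preceq$ from the proof of Lemma~\ref{lem:sound}, and $\theta$ from Lemma~\ref{lem:rep}. For $b\in S$ let
\[ C_b=\{a|b:\dom b\subseteq\dom a,\ a\not\sqsubseteq b\}. \]
Define $\phi$ over $T\cup\{\hat b:b\in S\}$, where the $\hat b$ are new points, by
\[ s^\phi=s^\theta\restr T\ \cup\ \{(\hat b,t): (x,t)\in s^\theta\text{ for some }x\in C_b\}. \]
All edges end in $T$, so $\phi$ still preserves composition. Each $x\in C_b$ has $\dom{[x]}=\dom b$, so by \eqref{eq:dom} each set $\dom{s^\theta}$ contains all of $C_b$ or none of it. Hence $\phi$ still preserves refinement.

Suppose $a\not\sqsubseteq b$. If $\dom b\not\subseteq\dom a$ then $b\top\in\dom{b^\phi}\setminus\dom{a^\phi}$. Otherwise $a|b\in C_b$, so $\hat b\in\dom{b^\phi}$ and $(\hat b,e)\in a^\phi$, while $(\hat b,e)\notin b^\phi$ because no $x\in C_b$ has $[x]\subseteq b$. In both cases $a^\phi\not\sqsubseteq b^\phi$.
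\end{proof}

The second observation concerns the axioms $\sigma_n$ of \cite{HS20}. They use the least relations $\btl$ and $\tl^s$ ($s\in S$) on $S$ such that
\begin{enumerate}
\item[(a)] $u\btl v$ whenever $v\leq u$, or $vw\leq u$ for some $w$, or $u\tl^u v$;
\item[(b)] $\btl$ is transitive, and $u\btl v$ implies $wu\btl wv$;
\item[(c)] each $\tl^s$ is transitive, $u\leq v$ implies $u\tl^v v$, and $s\btl s'$ implies ${\tl^{s'}}\subseteq{\tl^s}$;
\item[(d)] $u\tl^s v$ and $w\tl^w w'$ imply $uw\tl^s vw'$.
\end{enumerate}
Together the $\sigma_n$ say that $v\btl u$ and $u\tl^v v$ imply $u\leq v$.

\begin{proposition}
Add the pair $b_0\leq b_1$ to the order of $\s_1^{\{0\}}$. The resulting six-element structure is associative, is partially ordered and satisfies every $\sigma_n$, but it is not representable.
\end{proposition}

\begin{proof}
The strict inequalities below $0$ are $b_0<a_1$, $b_0<b_1$ and $a_0<b_1$, so we still have a partial order. The proof of Lemma~\ref{lem:one} applies unchanged.

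For the $\sigma_n$ it suffices to find some relations, not necessarily least, that satisfy (a)--(d) and the final implication. Let $\btl$ be the reflexive, transitive closure of
\[ 0\btl b_1\btl a_1\btl b_0\btl a_0,\qquad 0\btl c. \]
Let $\tl^s$ be equality for $s\in\{a_0,b_0,c\}$. For $s\in\{a_1,b_1\}$ let it be equality together with
\[ (b_0,a_1),\quad(a_0,b_1),\quad(b_0,b_1),\quad(b_0,0),\quad(0,b_1). \]
Let $u\tl^0v$ hold when $v\neq c$ or $u=v$.

Conditions (a) and (c) hold by inspection; note that $vw\btl v$ always, and that $u\tl^uv$ forces $u=v$ or $u=0$. For (b), if $u\btl v$ and $wu\neq0$ then $u=v=c$. In (d), either neither of $w,w'$ is $c$, and both products are $0$, or $w=w'=c$. Right multiplication by $c$ sends the five displayed pairs to $(0,b_1)$, $(b_0,0)$ or $(0,0)$, and never produces $c$, so it preserves each $\tl^s$. Finally, the only pair with $u\tl^vv$ and $u\not\leq v$ is $(u,v)=(0,b_1)$, and $b_1\btl0$ fails.
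\end{proof}

The step of \cite{HS20} that fails here is Lemma~1(3), which would derive $b_1\btl b_1c=0$ from $b_1\btl a_0c$ and $a_0\leq b_1$. That inference is valid for relations but does not follow from (a)--(d). In our system it is the case $t=c\top$ of \eqref{c4}. By Theorems~\ref{thm:ax} and~\ref{thm:nfa}, all three conclusions of Hirsch and \v Semrl about the class stand.

We have not tried to optimise Proposition~\ref{prop:linear}.

\begin{problem}
Determine the least $f(m)$ such that every $m$-element member of $R(\sqsubseteq,;)$ has a representation over $f(m)$ points.
\end{problem}

\end{document}
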